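\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{introdefn}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\JS}{\mathcal{Z}}
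\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\dab}{\dim_{\mathrm{ab}}}
\newcommand{\dabc}{\dim_{\mathrm{ab}}^{\mathrm{c}}}
\newcommand{\drok}{\dim_{\mathrm{Rok}}}
\newcommand{\drokc}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}

\title[On commuting Rokhlin towers]{On commuting Rokhlin towers for flows and other abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a flow with finite Rokhlin dimension on a separable $\JS$-stable \cstar-algebra has Rokhlin dimension at most one with commuting towers.
Consequently, the hypothesis of commuting towers can be deleted from the absorption theorem of Hirshberg, Szab\'o, Winter and Wu, for every strongly self-absorbing \cstar-algebra.
On $\Oinf$-stable \cstar-algebras, finite Rokhlin dimension turns out to be equivalent to Kishimoto's Rokhlin property.
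Corresponding statements hold for all second-countable, locally compact, abelian groups without non-trivial compact subgroups.
The coefficient algebra need not be simple, nuclear or unital.
\end{abstract}

\maketitle

\section*{Introduction}

Noncommutative versions of Rokhlin's tower lemma have been a basic tool for the classification of group actions on operator algebras since the work of Connes \cite{Con75}.
For flows on \cstar-algebras, the appropriate version was found by Kishimoto \cite{Kis96}.
It asks that every character of $\RR$ be the eigenvalue of a unitary in the central sequence algebra.
Flows with this property admit a far-reaching classification \cite{Sza21}, but $K$-theory prevents them from existing on many algebras of interest.

Rokhlin dimension avoids such obstructions by allowing several towers in place of one.
It was introduced by Hirshberg, Winter and Zacharias \cite{HWZ15}, and has since been extended to residually finite groups \cite{SWZ19}, to flows \cite{HSWW17}, and to more general locally compact groups \cite{Sza19,CFW26}.
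The theory has always come in two versions, according to whether or not the different towers are required to commute.
The version without commutation is enough to bound the nuclear dimension of crossed products.
The general results on tensorial absorption use the other one.
Thus Hirshberg, Szab\'o, Winter and Wu proved that absorption of a strongly self-absorbing \cstar-algebra passes to the crossed product by a flow with finite Rokhlin dimension \emph{with commuting towers} \cite[Theorem 5.3]{HSWW17}, and the same hypothesis underlies Szab\'o's absorption and uniqueness theorems in \cite{Sza19}.

For finite groups, the two versions are known to be very different \cite{HP15,GHS21}.
Every outer action of $\ZZ/2\ZZ$ on $\mathcal{O}_2$ has Rokhlin dimension at most one \cite{BEMSW15}, although its crossed product can have non-zero $K$-theory \cite{Izu04}.
For flows, commuting towers were introduced in \cite[Section 5]{HSWW17} because finite Rokhlin dimension alone did not seem strong enough to yield absorption.
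This leaves the question of whether they are really needed.
In this article we show that they are not.
Our arguments treat one character at a time, so we work with the following extension of the definitions in \cite{HSWW17}.

\begin{introdefn}[Definition \ref{defn:dim}]
Let $\alpha$ be an action of a second-countable, locally compact, abelian group $G$ on a separable \cstar-algebra $A$.
We write $\dab(\alpha)\leq d$ if every $\chi\in\widehat{G}$ is the eigenvalue of normal elements $x_0,\dots,x_d$ in the central sequence algebra of $A$ with $\sum_i x_i^*x_i=1$.
We write $\dabc(\alpha)\leq d$ if these elements can be chosen to commute.
\end{introdefn}

For flows, these numbers are the Rokhlin dimension $\drok(\alpha)$ and the Rokhlin dimension with commuting towers $\drokc(\alpha)$.
The following is our main result.
Here $\JS$ is the Jiang--Su algebra \cite{JS99}.

\begin{introthm}[Theorem \ref{thm:main} and Corollary \ref{cor:dim}]\label{thm:B}
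Let $G$ be a second-countable, locally compact, abelian group without non-trivial compact subgroups, and let $\alpha$ be an action of $G$ on a separable $\JS$-stable \cstar-algebra.
If $\dab(\alpha)<\infty$, then $\dabc(\alpha)\leq 1$.
In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G=\RR$, then $\drok(\alpha)=\drokc(\alpha)\in\{0,1,\infty\}$.
\item If $G=\RR^k\times\ZZ^l$, then finite Rokhlin dimension is equivalent to finite Rokhlin dimension with commuting towers.
\end{enumerate}
\end{introthm}

If the action is already known to be equivariantly $\JS$-stable, then even the normality of the eigenvectors can be dropped from the hypothesis (Theorem \ref{thm:criterion}).
We do not treat coefficient algebras that fail to be $\JS$-stable.
For the absorption problem this is no restriction, since every strongly self-absorbing \cstar-algebra absorbs $\JS$ \cite{Win11}.
The last section therefore gives a complete answer to that problem.

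\begin{introthm}[Theorem \ref{thm:absorption}]\label{thm:C}
Let $G$ be as in Theorem \ref{thm:B}, and let $\alpha$ be an action of $G$ on a separable \cstar-algebra $A$ with $\dab(\alpha)<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cD$ is strongly self-absorbing and $A\cong A\otimes\cD$, then $\alpha$ is cocycle conjugate to $\alpha\otimes\id_\cD$, and $A\rtimes_\alpha G$ is $\cD$-stable.
\item If $A\cong A\otimes\Oinf$, then $\dab(\alpha)=0$.
\end{enumerate}
\end{introthm}

Part (ii) implies that Szab\'o's classification of Rokhlin flows on separable, nuclear, $\Oinf$-stable \cstar-algebras covers all flows of finite Rokhlin dimension on these algebras (Corollary \ref{cor:classification}).
For single automorphisms of Kirchberg algebras, a comparable collapse of the Rokhlin dimension follows from Nakamura's Rokhlin theorem \cite{Nak00}; see \cite{Vai26}.

The proof begins by establishing equivariant $\JS$-stability.
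For discrete amenable groups acting on unital, simple, nuclear, stably finite, $\JS$-stable algebras, this property is now known to be automatic \cite{OAI26b}.
In our setting we obtain it by transporting central sequences along towers, as in \cite{HW07,HSWW17}, and then applying the recent solution \cite{OAI26a} of the character problem of Kirchberg and R{\o}rdam \cite{KR15}.
The main construction is in the third section.
We first build one tower whose complement is small in the Cuntz semigroup, and then splice this complement into a second tower.
Absorbing a small remainder into a long tower is an idea that goes back to Berg \cite{Ber75} and, for Rokhlin theorems, to Kishimoto \cite{Kis95}.
Here the remainder is not a projection, and the splicing breaks down along its boundary.
We deal with this by modifying the first tower so that it covers the boundary and commutes with the second one.

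\section{Preliminaries}

Throughout, $A$ is a non-zero separable \cstar-algebra, $G$ is a second-countable, locally compact, abelian group, and $\alpha\colon G\curvearrowright A$ is a point-norm continuous action.
We write $\DD$ for the closed unit disc.

\subsection{Central sequences}

Let $\ell^\infty_\alpha(\NN,A)$ consist of the bounded sequences in $A$ on which the termwise action of $G$ is norm-continuous, and put $A_{\infty,\alpha}=\ell^\infty_\alpha(\NN,A)/c_0(\NN,A)$.
The continuous central sequence algebra is
\[
F=(A_{\infty,\alpha}\cap A')/(A_{\infty,\alpha}\cap A^\perp);
\]
see \cite{Kir06} and \cite[Section 4]{Sza18b}.
By \cite[Lemma 1.4]{Kas88}, $A$ has a sequential approximate unit that is asymptotically invariant, uniformly on compact sets.
It represents a unit of $F$.
For $x\in F$ and $a\in A$, the product $xa\in A_{\infty,\alpha}$ is well-defined, and $\|x\|=\sup_{\|a\|\leq1}\|xa\|$.
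Hence every invariant \cstar-subalgebra $C\subseteq F$ comes with an equivariant $*$-homomorphism
\begin{equation}\label{eq:mult}
C\otimes_{\max}A\to A_{\infty,\alpha},\qquad x\otimes a\mapsto xa.
\end{equation}
We use the letter $\alpha$ for all induced actions, including the diagonal action on $C\otimes_{\max}A$ and the entrywise action on matrices.
For $\chi\in\widehat{G}$, set
\[
F_\chi=\{x\in F\mid \alpha_g(x)=\chi(g)x\text{ for all }g\in G\}.
\]
The fixed point algebra is denoted by $F^\alpha$.
Unital subalgebras of $F$ are understood to contain its unit.

The next two lemmas are standard reindexation arguments in the style of \cite{Kir06}.
We include them in the form in which they will be used.

\begin{lemma}\label{lem:copies}
Let $C\subseteq F$ be a separable, invariant, unital \cstar-subalgebra and let $E\subseteq F$ be a separable subset.
Then there is a unital equivariant $*$-homomorphism $C\to F$ whose range commutes with $E$.
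\end{lemma}

\begin{proof}
Passing to a subsequence, $(x_n)_n\mapsto(x_{m_n})_n$, induces a unital equivariant endomorphism of $F$.
Fix dense sequences in $C$ and $E$, together with representatives of their terms.
It suffices to choose $m_n$ so large that $\|[x_{m_n},y_n]\|\leq 1/n$ whenever $x$ and $y$ are among the first $n$ terms of the respective sequences.
\end{proof}

By a \emph{relation} in a family of variables $x=(x_i)_i$ we mean a condition $\|Q(x)\|\leq c$, where $c\geq0$ and $Q$ is a noncommutative $*$-polynomial, possibly with a constant term.

\begin{lemma}\label{lem:test}
Let $(\chi_i)_{i\in I}$ be a countable family in $\widehat{G}$ and let $\mathcal{R}$ be a countable set of relations in variables indexed by $I$.
Suppose that for every $\eps>0$, every compact set $K\subseteq G$, all finite sets $I_0\subseteq I$ and $\mathcal{R}_0\subseteq\mathcal{R}$, and every finite set $\mathcal{S}\subseteq A$ of contractions, there are a separable, invariant, unital \cstar-subalgebra $C\subseteq F$ and contractions $y_i\in\cM(C\otimes_{\max}A)$ such that
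\begin{gather*}
\|[y_i,1\otimes a]\|<\eps,\qquad \|Q(y)(1\otimes a)\|<c+\eps,\\
\sup_{g\in K}\|\alpha_g(y_i)-\chi_i(g)y_i\|<\eps
\end{gather*}
for all $i\in I_0$, $a\in\mathcal{S}$ and $(Q,c)\in\mathcal{R}_0$.
Then there are contractions $x_i\in F_{\chi_i}$ satisfying all relations in $\mathcal{R}$.
\end{lemma}

\begin{proof}
Let $(e_n)_n$ be an asymptotically invariant approximate unit of $A$.
The elements $y_i(1\otimes e_n)\in C\otimes_{\max}A$ converge strictly to $y_i$, and they satisfy the three inequalities for large $n$.
Apply \eqref{eq:mult}, lift to sequences of contractions in $\ell^\infty_\alpha(\NN,A)$, and take a sufficiently late term.
This gives contractions in $A$ that satisfy the same inequalities.
For the third one, we use that the lifts are equicontinuous and that $K$ is compact.

Now let $\eps$ tend to zero, while the other data increase to exhaust $G$, $I$, $\mathcal{R}$ and a dense subset of the unit ball of $A$.
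The resulting sequences lie in $\ell^\infty_\alpha(\NN,A)$ by the third inequality, and they represent the required elements.
\end{proof}

We will mostly apply this with $y_i\in F$, identified with $y_i\otimes1$.
Lower bounds on sums of squares of polynomials in contractions can be written as relations.
So can the requirement that the $x_i$ be the images of a given generating sequence of contractions $d_i$ under a unital $*$-homomorphism: one asks that $\|Q(x)\|\leq\|Q(d)\|$ for all $Q$ with coefficients in $\mathbb{Q}[i]$.
The same is true of c.p.c.\ order zero maps on a separable \cstar-algebra $D$, as they correspond to $*$-homomorphisms on $C_0((0,1])\otimes D$ \cite{WZ09}.

\subsection{Tensorial absorption and comparison}\label{subsec:Z}

A strongly self-absorbing \cstar-algebra $\cD$ is simple, nuclear and isomorphic to $\cD^{\otimes\infty}$ \cite{TW07}.
It is also $\JS$-stable and $K_1$-injective \cite{Win11}.
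One calls $\alpha$ \emph{equivariantly $\cD$-stable} if it is cocycle conjugate to $\alpha\otimes\id_\cD$.
By \cite[Corollary 3.8]{Sza18a}, this holds exactly when $\cD$ embeds unitally into $F^\alpha$.
By Lemma \ref{lem:copies}, the embedding can then be chosen to commute with any given separable subset of $F$.

Let $I(2,3)$ denote the dimension drop algebra with fibres $M_2$ and $M_3$ at the endpoints.
We will need the following results.

\begin{theorem}\label{thm:cited}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(\cite[Theorem 1.2]{OAI26a})} If $E$ is a non-zero unital \cstar-algebra without characters, then there is a unital $*$-homomorphism $I(2,3)\to E^{\otimes_{\max}m}$ for some $m$.
\item \textup{(\cite[Theorem 1.1]{DT09})} The algebra $I(2,3)^{\otimes\infty}$ contains $\JS$ unitally.
\item \textup{(\cite[Theorem 4.6]{HRW07})} Let $\cD$ be strongly self-absorbing and let $X$ be a finite-dimensional compact metrisable space.
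A separable $C(X)$-algebra with $\cD$-stable fibres is $\cD$-stable.
\end{enumerate}
\end{theorem}

We write $[a]$ for the Cuntz class of a positive element.
If $a\in M_q(B)_+$ and $b\in B_+$ satisfy $[a]\leq[b]$, then for each $\delta>0$ there is a row $v\in M_{1,q}(B)$ with $v^*v=(a-\delta)_+$ and $vv^*\in\overline{bBb}$ \cite[Proposition 2.4]{Ror92}.
The following facts are from \cite{Ror04}.
If $\tau$ is the trace of $\JS$, then $d_\tau(a)<d_\tau(b)$ implies $[a]\leq[b]$.
There is a positive contraction in $\JS$ whose distribution under $\tau$ is Lebesgue measure on $[0,1]$.
Finally, $\JS$-stable \cstar-algebras have almost unperforated Cuntz semigroups, that is,
\begin{equation}\label{eq:unperforated}
(M+1)[a]\leq M[b]\ \text{ for some }M\geq1\quad\Longrightarrow\quad[a]\leq[b].
\end{equation}
If $\alpha$ is equivariantly $\JS$-stable, then the inclusion of any separable \cstar-subalgebra $E\subseteq F^\alpha$ factors through $E\otimes\JS$.
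Hence \eqref{eq:unperforated} holds over $F^\alpha$.

\subsection{Groups without compact subgroups}\label{subsec:groups}

Suppose that $G$ has no non-trivial compact subgroup.
By the structure theorem for locally compact abelian groups, $G\cong\RR^k\times\Gamma$ for a countable, discrete, torsion-free group $\Gamma$.
Every compact set $K\subseteq G$ therefore lies in an open subgroup $G_0\cong\RR^k\times\ZZ^l$.
On $G_0$, a given character $\chi\in\widehat{G}$ has the form $e^{i\ell}$ for a continuous homomorphism $\ell\colon G_0\to\RR$.
Since $\RR$ is divisible and $G_0$ is open, $\ell$ extends to a continuous homomorphism on $G$.
Taking $\psi=e^{i\ell/n}$, we find for every $\eps>0$ some $\psi\in\widehat{G}$ and $n\geq1$ with
\begin{equation}\label{eq:roots}
\psi^n=\chi\ \text{ on }K,\qquad\sup_{g\in K}|\psi(g)-1|<\eps.
\end{equation}

\section{Rokhlin dimension and eigenvectors}

\begin{defn}\label{defn:dim}
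The \emph{abelian Rokhlin dimension} $\dab(\alpha)$ is the least $d\geq0$ such that for every $\chi\in\widehat{G}$ there are normal elements $x_0,\dots,x_d\in F_\chi$ with
\[
x_0^*x_0+\dots+x_d^*x_d=1.
\]
It is infinite if there is no such $d$.
Requiring in addition that $x_0,\dots,x_d$ commute defines the \emph{abelian Rokhlin dimension with commuting towers}, $\dabc(\alpha)$.
\end{defn}

\begin{rmk}
For $G=\RR$, these are the definitions of $\drok(\alpha)$ and $\drokc(\alpha)$ in \cite[Sections 2 and 5]{HSWW17}.
The condition $\dab(\alpha)=0$ says that every $F_\chi$ contains a unitary.
For flows this is the Rokhlin property, and for general $G$ it is the abelian Rokhlin property of Christensen, Neagu and Szab\'o \cite{CNS25}.
\end{rmk}

For groups of higher rank, Rokhlin dimension is usually defined by means of lattices \cite{SWZ19,Sza19}.
Let $G=\RR^k\times\ZZ^l$, and let $H\subseteq G$ be a discrete cocompact subgroup.
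We let $G$ act on $C(G/H)$ by $f\mapsto f(\,\cdot+g)$; the choice of sign is immaterial.
One writes $\drok(\alpha,H)\leq d$ if there are equivariant c.p.c.\ order zero maps $\varphi_0,\dots,\varphi_d\colon C(G/H)\to F$ with $\sum_i\varphi_i(1)=1$, and $\drokc(\alpha,H)\leq d$ if their ranges can be chosen to commute.
Let $\drok(\alpha)$ and $\drokc(\alpha)$ be the suprema over all $H$.
For flows, this agrees with the notation above.

\begin{prop}\label{prop:lattices}
Let $G=\RR^k\times\ZZ^l$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\dab(\alpha)\leq\drok(\alpha)$.
\item If $\dabc(\alpha)\leq1$, then $\drokc(\alpha)\leq(k+l+1)(l+1)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=k+l$ and regard $G$ as a subgroup of $\RR^r$.

(i): Suppose that $\chi$ is trivial on $H=(n!\ZZ)^r$, and let $\pi_i\colon C_0((0,1])\otimes C(G/H)\to F$ be the $*$-homomorphisms corresponding to maps $\varphi_i$ as above.
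The elements $x_i=\pi_i(\id^{1/2}\otimes\chi)\in F_\chi$ are normal, and $\sum_ix_i^*x_i=1$.
As $n$ varies, such characters are dense in $\widehat{G}$.
Lemma \ref{lem:test} takes care of the remaining ones.

(ii): Fix $H$, identify $\RR^r/H$ with $\TT^r$, and let $\chi_1,\dots,\chi_r$ be the coordinates of the map $G\to\TT^r$.
By Lemma \ref{lem:copies}, the pairs of eigenvectors for these $r$ characters can be chosen to commute with each other.
They define a unital equivariant $*$-homomorphism $C(X)\to F$, where $X=(S^3)^r\subseteq(\CC^2)^r$ and $G$ acts through $G/H\subseteq\TT^r$ by scalar multiplication in each factor.
The invariant open sets
\[
\{(x_j,y_j)_j\in X\mid x_j\neq my_j\text{ for all }j\},\qquad m=0,\dots,r,
\]
cover $X$, because each $j$ excludes at most one value of $m$.
Each of them maps equivariantly to $\TT^r$ via the phases of $x_j-my_j$.
Moreover, $\TT^r$ is a principal $G/H$-bundle over $\RR^r/G\cong\TT^l$, and $\TT^l$ is covered by $l+1$ contractible open sets.
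So $X$ is covered by $(r+1)(l+1)$ invariant open sets $U_\nu$ with continuous equivariant maps $p_\nu\colon U_\nu\to G/H$.
If $(b_\nu)_\nu$ is a subordinate partition of unity by invariant functions, then the maps $f\mapsto b_\nu\cdot(f\circ p_\nu)$ give the required towers.
\end{proof}

We next move central sequences along the towers in order to make them invariant.
This is the method of \cite[Section 5]{HW07} and \cite[Section 5]{HSWW17}.

\begin{lemma}\label{lem:transport}
Let $G=\RR^k\times\ZZ^l$ and suppose that $A\cong A\otimes\cD$ for a strongly self-absorbing \cstar-algebra $\cD$.
If $\dab(\alpha)<\infty$, then there are finitely many c.p.c.\ order zero maps $\varphi_\nu\colon\cD\to F^\alpha$ with $\sum_\nu\varphi_\nu(1)=1$.
If $\dabc(\alpha)<\infty$, then they can be chosen with pairwise commuting ranges.
\end{lemma}

\begin{proof}
Let $d$ be the dimension in question and put $r=k+l$.
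Since $A\cong A\otimes\cD^{\otimes\infty}$, there are unital $*$-homomorphisms $\iota_m\colon\cD\to\cM(A)$ with $\|[\iota_m(c),a]\|\to0$ for all $c\in\cD$ and $a\in A$.
The convergence is uniform for $a$ in a compact set.

Fix $n\geq1$ and put $\chi_j(g)=e^{2\pi ig_j/n}$ for $1\leq j\leq r$.
Choose normal elements $z_{j,0},\dots,z_{j,d}\in F_{\chi_j}$ as in Definition \ref{defn:dim}.
By Lemma \ref{lem:copies}, we may assume that elements with different first indices commute.
Let $C$ be the \cstar-algebra they generate.
Each $\mathbf{i}\in\{0,\dots,d\}^r$ gives a unital $*$-homomorphism $\pi_{\mathbf{i}}\colon C(\DD^r)\to C$ sending the $j$-th coordinate to $z_{j,i_j}$.
It is equivariant if $g\in G$ acts by composition with $\zeta\mapsto g\zeta=(\chi_j(g)\zeta_j)_j$.

We introduce some charts $(I,b,\theta)$ on $\RR/n\ZZ$.
For a coordinate $j\leq k$ there are two, given by
\[
I=(0,n),\quad b(t)=\sin^2(\pi t/n),\qquad\text{or}\qquad I=(-\tfrac n2,\tfrac n2),\quad b(t)=\cos^2(\pi t/n),
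\]
with $\theta(t)=t$ for $t\in I$.
For $j>k$ there are four.
They arise from these two by multiplying $b$ with $\sin^2(\pi t)$ and taking $\theta(t)=\lfloor t\rfloor$, or by multiplying $b$ with $\cos^2(\pi t)$ and taking $\theta(t)=\lfloor t+\frac12\rfloor$.
In each coordinate the functions $b$ add up to $1$, and $\theta$ is continuous where $b>0$.

Choose a chart $(I_j,b_j,\theta_j)$ for every $j$.
Writing $\zeta_j=|\zeta_j|e^{2\pi it_j/n}$, define $f\in C(\DD^r)$ by $f(\zeta)=\prod_j|\zeta_j|^2b_j(t_j)$.
Where $f(\zeta)>0$, take $t_j\in I_j$ and set $\theta(\zeta)=(\theta_j(t_j))_j\in G$.
For $c\in\cD$, the formula
\[
\Phi(c)(\zeta)=f(\zeta)\,\alpha_{-\theta(\zeta)}(\iota_m(c))
\]
defines a bounded, strictly continuous function on $\DD^r$.
Thus $\Phi$ is a c.p.c.\ order zero map into $\cM(C(\DD^r)\otimes A)$.
We claim that
\begin{equation}\label{eq:almost-invariant}
\|\alpha_g(\Phi(c)(g\zeta))-\Phi(c)(\zeta)\|\leq\frac{2\pi\|g\|_1}{n}\|c\|\qquad(g\in G,\ \zeta\in\DD^r).
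\end{equation}
Indeed, $|f(g\zeta)-f(\zeta)|\leq\pi\|g\|_1/n$.
This proves the claim if one of the two values is zero, or if $\theta(g\zeta)=\theta(\zeta)+g$.
Otherwise, some segment from $t_j$ to $t_j+g_j$ contains an endpoint of $I_j$, and then both $f(\zeta)$ and $f(g\zeta)$ are at most $\pi|g_j|/n$.

Let $\nu$ run through all choices of $\mathbf{i}$ and of the charts.
The number of choices does not depend on $n$.
Composing $\Phi$ with the extension of $\pi_{\mathbf{i}}\otimes\id_A$, we get c.p.c.\ order zero maps $\Phi_\nu\colon\cD\to\cM(C\otimes_{\max}A)$ with
\[
\sum_\nu\Phi_\nu(1)=\prod_{j=1}^r\sum_{i=0}^dz_{j,i}^*z_{j,i}\otimes1=1.
\]
We may use a different index $m=m_\nu$ for each $\nu$.
Since $\theta$ is bounded, $\|[\Phi_\nu(c),1\otimes a]\|\to0$ as $m_\nu\to\infty$.
By \eqref{eq:almost-invariant}, Lemma \ref{lem:test} now gives the first assertion, on choosing first $n$ and then the $m_\nu$ large.

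For the second assertion we can take $C$ commutative.
Then every $\Phi_\nu(c)$ is a function on the spectrum of $C$.
Its values are scalar multiples, by numbers in $[0,1]$, of elements $\alpha_g(\iota_{m_\nu}(c))$ with $g$ in a fixed compact set.
The identity $[x,y]a=[x,ya]-y[x,a]$ shows that, for $\nu'\neq\nu$ and fixed $m_{\nu'}$,
\[
\|[\Phi_\nu(c),\Phi_{\nu'}(c')](1\otimes a)\|\to0\qquad\text{as }m_\nu\to\infty.
\]
Choosing the $m_\nu$ one after another, we can therefore include the commutation relations when applying Lemma \ref{lem:test}.
\end{proof}

Part (ii) of the next proposition is \cite[Theorem 5.3]{HSWW17} in the case of flows, and follows the same route; see also \cite{Sza19}.

\begin{prop}\label{prop:stable}
Suppose that $G$ has no non-trivial compact subgroup.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is $\JS$-stable and $\dab(\alpha)<\infty$, then $\alpha$ is equivariantly $\JS$-stable.
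\item If $\cD$ is strongly self-absorbing, $A$ is $\cD$-stable and $\dabc(\alpha)<\infty$, then $\alpha$ is equivariantly $\cD$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
Restricting $\alpha$ to an open subgroup $G_0$ does not change $F$.
It does not increase either dimension, as characters of $G_0$ extend to $G$.
By Lemma \ref{lem:test} and Subsection \ref{subsec:groups}, it is enough to embed $\JS$, respectively $\cD$, unitally into the fixed point algebra of each open subgroup $G_0\cong\RR^k\times\ZZ^l$.
We may thus assume that $G=\RR^k\times\ZZ^l$ and take maps $\varphi_\nu$ from Lemma \ref{lem:transport}.

(i): A character of $F^\alpha$ would be non-zero on some $\varphi_\nu(1)$, and would so induce a character of $C_0((0,1])\otimes\JS$.
Hence $F^\alpha$ has no characters.
Its unit then lies in the ideal generated by finitely many commutators, so some separable unital \cstar-subalgebra $E\subseteq F^\alpha$ has no characters.
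Lemma \ref{lem:copies} gives unital $*$-homomorphisms $E^{\otimes_{\max}m}\to F^\alpha$ for all $m$.
By Theorem \ref{thm:cited}(i), we get one from $I(2,3)$, and another application of Lemma \ref{lem:copies} gives one from $I(2,3)^{\otimes\infty}$.
Now use Theorem \ref{thm:cited}(ii).

(ii): The elements $\varphi_\nu(1)$ are central in the \cstar-algebra $E$ generated by the commuting ranges of the $\varphi_\nu$.
They turn $E$ into a unital $C(\Delta)$-algebra over a finite-dimensional simplex $\Delta$.
Each non-zero fibre is generated by a finite, non-empty family of commuting unital copies of $\cD$, and is therefore isomorphic to $\cD$.
By Theorem \ref{thm:cited}(iii), $E$ is $\cD$-stable, so it contains $\cD$ unitally.
\end{proof}

\section{Construction of commuting towers}

In this section we produce two commuting towers for a given character.
We call $z\in F_\chi$ \emph{full} if $z^*z$ generates $F^\alpha$ as a closed two-sided ideal.
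The first step is to obtain full normal eigenvectors from arbitrary ones.

\begin{lemma}\label{lem:normal}
Suppose that $\alpha$ is equivariantly $\JS$-stable.
Let $\chi\in\widehat{G}$ and $N\geq1$, and assume that for every $j\in\ZZ$ there are $x_{j,1},\dots,x_{j,N}\in F_{\chi^j}$ with $\sum_ix_{j,i}^*x_{j,i}=1$.
Then $F_\chi$ contains a full normal element.
\end{lemma}

\begin{proof}
Let $C$ be the \cstar-algebra generated by all $x_{j,i}$.
Fix $n\geq1$ and put $q=3nN$.
For $0\leq j<3n$, let $V_j\in M_{q,1}(C)$ be the column with entries $x_{j,1},\dots,x_{j,N}$ in the $j$-th block of length $N$ and zeros elsewhere.
Then $V_j^*V_{j'}=\delta_{jj'}1$.
With $\gamma(s)=\min\{s,1,3-s\}$, set
\[
T=\sum_{j=1}^{3n-1}\gamma(j/n)V_jV_{j-1}^*\in M_q(C).
\]
This is a contraction with entries in $F_\chi$.
It satisfies $\|T^*T-TT^*\|\leq2/n$, and $T^*TV_j=V_j$ for $n\leq j<2n$.

Label the $q$ columns of a matrix by the pairs $(b,j)$ with $1\leq b\leq3N$ and $n\leq j<2n$.
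For $1\leq b\leq3N$ and $1\leq i\leq N$, let $c_{b,i}\in M_q(C)$ have $V_jx_{-j,i}$ as its column $(b,j)$ for each such $j$, and let its other columns be zero.
These matrices are invariant, and
\[
\sum_{b,i}c_{b,i}^*T^*Tc_{b,i}=\sum_{b,i}c_{b,i}^*c_{b,i}=1_q.
\]

Take a unital copy of $\JS$ in $F^\alpha\cap C'$.
By \cite[Proposition 5.1]{RW10}, there are a c.p.c.\ order zero map $\varphi\colon M_q\to\JS$ and $s\in\JS$ with $s^*s=1-\varphi(1)$ and $\varphi(1)s=s$.
Let $\pi\colon C_0((0,1])\otimes M_q(C)\to F$ be the equivariant $*$-homomorphism determined by $\varphi$ and the inclusion of $C$.
Put $z=\pi(\id\otimes T)\in F_\chi$ and $a_{b,i}=\pi(\id\otimes c_{b,i})\in F^\alpha$.
Then $\|z^*z-zz^*\|\leq2/n$ and
\[
\sum_{b,i}\big(a_{b,i}^*z^*za_{b,i}+(a_{b,i}s)^*z^*z(a_{b,i}s)\big)=\varphi(1)^4+1-\varphi(1)\geq\tfrac12.
\]
The sum involves $6N^2$ invariant contractions besides $z$, regardless of $n$.
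Lemma \ref{lem:test} therefore gives a normal element of $F_\chi$ satisfying an inequality of the same form, and such an element is full.
\end{proof}

\begin{rmk}\label{rmk:form}
If $z\in F_\chi$ is full and normal, then $e=(|z|-\delta)_+$ is full in the unital algebra $F^\alpha$ for some $\delta>0$.
Put $w=z\max\{|z|,\delta\}^{-1}$.
Then $w$ is a normal contraction in $F_\chi$, and there are $c_1,\dots,c_L\in F^\alpha$ such that
\begin{equation}\label{eq:form}
|w|e=e,\qquad\sum_{j=1}^Lc_j^*ec_j=1.
\end{equation}
\end{rmk}

For the remainder of the section we fix the following functions on $[0,1]$:
\begin{align*}
\kappa(t)&=(1-2t)_+, & \beta(t)&=(2t-1)_+,\\
\lambda(t)&=(1-|4t-1|)_+, & \mu(t)&=(4t-1)_+(1-t).
\end{align*}
The second step yields a single tower that contains many copies of the part it fails to cover.

\begin{lemma}\label{lem:large}
Suppose that $\alpha$ is equivariantly $\JS$-stable and that $F_\chi$ contains a full normal element.
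Then for every $q\geq1$ there are a normal contraction $z\in F_\chi$ and $v_1,\dots,v_q\in F^\alpha$ such that
\[
v_i^*v_j=\delta_{ij}\kappa(|z|)^2\quad\text{and}\quad|z|v_i=v_i\qquad(1\leq i,j\leq q).
\]
\end{lemma}

\begin{proof}
Take $w,e,c_1,\dots,c_L$ as in \eqref{eq:form}.
Put $M=3L(L+1)$ and $m=q(M+1)$, and choose $\eta>0$ with $10m(m+1)\eta<1$.
By Lemma \ref{lem:copies}, there are $m$ commuting equivariant copies of the \cstar-algebra generated by $w,e,c_1,\dots,c_L$.
Write $w_i$ and $e_i$ for the $i$-th copies of $w$ and $e$, and put $h_i=|w_i|$.
Take a unital copy of $\JS$ in $F^\alpha$ commuting with all $m$ copies, and a positive contraction $t\in\JS$ with Lebesgue distribution.

Set $s_0=0$ and $s_i=h_1+\dots+h_i$.
By functional calculus in the commuting normal elements $w_1,\dots,w_m,t$, define
\[
b_i=\min\Big\{1,\ \frac{(t-s_{i-1})_+}{\eta},\ \frac{(s_i-t)_+}{\eta}\Big\},\qquad z=\sum_{i=1}^m\frac{w_i}{|w_i|}\,b_i.
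\]
The function defining $z$ is continuous, because $b_i\leq h_i/\eta$.
The $b_i$ are invariant and pairwise orthogonal.
Hence $z$ is a normal contraction in $F_\chi$ with $|z|=\sum_ib_i$.

At a point of the joint spectrum where $|z|<1$, either $|t-s_i|<\eta$ for some $0\leq i\leq m$, or else $t>s_m$, which forces $h_i<1$ for all $i$.
In the Cuntz semigroup of $F^\alpha$ we therefore have
\begin{equation}\label{eq:bad}
[1-|z|]\leq[r]+\sum_{i=0}^m[(\eta-|t-s_i|)_+],\qquad\text{where }r=\prod_{i=1}^m(1-h_i).
\end{equation}

To estimate $[r]$, let $r_i=\prod_{j\neq i}(1-h_j)$.
This element commutes with the $i$-th copy, so \eqref{eq:form} gives $[r]\leq[r_i]\leq L[e_ir_i]$.
The elements $e_ir_i$ are pairwise orthogonal, as $e_i(1-h_i)=0$.
Thus $m[r]\leq L[1]$.

For the other terms, fix $i$ and consider, for $j\in\ZZ$, the elements
\[
p_j=(\eta-|s_i-j\eta|)_+,\qquad f_j=(2\eta-|t-j\eta|)_+,\qquad f=(5\eta-t)_+.
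\]
Only finitely many $p_j$ are non-zero.
Comparing supports shows that $[(\eta-|t-s_i|)_+]\leq\sum_j[p_jf_j]$.
We have $d_\tau(f_j)\leq4\eta<d_\tau(f)$, so $[f_j]\leq[f]$ over $\JS$.
Since $p_j$ commutes with $\JS$, it follows that $[p_jf_j]\leq[p_jf]$.
The $p_j$ with $j$ of a fixed parity are pairwise orthogonal, whence $[(\eta-|t-s_i|)_+]\leq2[f]$.
By the choice of $\eta$ we have $2m(m+1)[f]\leq[1]$.
So \eqref{eq:bad} yields
\[
m[1-|z|]\leq(L+1)[1].
\]

Finally, let $a=e_1(\frac14-|t-\frac12|)_+$.
The second factor has $d_\tau$-value $\frac12$ in $\JS$, and therefore $[1]\leq L[e_1]\leq3L[a]$.
Furthermore $|z|a=a$, because $h_1e_1=e_1$ and $b_1=1$ wherever $h_1=1$ and $\frac14\leq t\leq\frac34$.
Altogether,
\[
(M+1)\,q[1-|z|]\leq(L+1)[1]\leq M[a],
\]
and \eqref{eq:unperforated} gives $q[1-|z|]\leq[a]$.
As $\kappa(|z|)=2(1-|z|-\frac12)_+$, there is a row $v\in M_{1,q}(F^\alpha)$ with $v^*v=\kappa(|z|)\otimes1_q$ and $vv^*\in\overline{aF^\alpha a}$.
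Multiplying its entries on the right by $\kappa(|z|)^{1/2}$ gives $v_1,\dots,v_q$.
\end{proof}

The third step splices the unit into a direct sum of copies of a tower.
We do this for a character $\psi$ close to the trivial one, and the point is that the error does not grow when we pass to the $n$-th power.

\begin{lemma}\label{lem:splice}
Let $\psi\in\widehat{G}$ and $n\geq1$, and suppose that $F_\psi$ contains a full normal element.
Then there are $q\geq1$, a normal contraction $y\in F_{\psi^n}$ and a normal element $X\in M_{1+q}(F)$ with the following properties.
If
\[
H=1\oplus(|y|\otimes1_q)\quad\text{and}\quad Y=0\oplus(y\otimes1_q),
\]
then $|X|=H$, $H(X-Y)=X-Y$, and
\[
\|\alpha_g(X)-\psi(g)^nX\|\leq|\psi(g)-1|\qquad(g\in G).
\]
\end{lemma}

\begin{proof}
Take $w\in F_\psi$ and $e,c_1,\dots,c_L$ as in \eqref{eq:form}.
The invariant column $v=(e^{1/2}c_j)_j$ satisfies $v^*v=1$ and $|w|v=v$.
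Put $q=Ln$, let $S$ be the cyclic shift on the standard basis $\delta_0,\dots,\delta_{n-1}$ of $\CC^n$, and let $V=v\otimes\delta_0\in M_{q,1}(F^\alpha)$.
In $M_{1+q}(F)$, consider
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
R=\begin{pmatrix}0&V^*\\V&1_q-VV^*\end{pmatrix},\quad
W_0=\begin{pmatrix}1&0\\0&w\otimes1_L\otimes S\end{pmatrix}.
\]
Here $R$ is an invariant self-adjoint unitary and $W_0$ is normal.
We have $|W_0|(R-1)=R-1$, so $R$ commutes with $|W_0|$.
Hence $W=RW_0$ is normal, with $|W|=|W_0|$.

Set $X=W^n$ and $y=w^n$.
Then $X$ is normal, $|X|=|W_0|^n=H$, and $W_0^n=P+Y$.
Thus
\[
X-Y=P+\sum_{j=0}^{n-1}W^j(R-1)W_0^{n-j}.
\]
Since $H$ commutes with $W$ and acts as a unit on $P$ and $R-1$, we get $H(X-Y)=X-Y$.

For $1\leq j\leq n$, induction shows that the first column of $W^j$ is $0\oplus(w^{j-1}v\otimes\delta_{j-1})$.
In particular,
\begin{equation}\label{eq:wandering}
PW^jP=0\qquad(1\leq j\leq n).
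\end{equation}
Let $g\in G$ and put $\omega=\overline{\psi(g)}-1$.
Then $\alpha_g(W)=\psi(g)W(1+\omega P)$.
When the $n$-th power is expanded, every term containing $P$ twice vanishes by \eqref{eq:wandering}.
Therefore
\[
\alpha_g(X)=\psi(g)^n\Big(X+\omega\sum_{j=1}^nT_j\Big),\qquad T_j=W^jPW^{n-j}.
\]
Normality of $W$, the equation $|W|P=P$ and \eqref{eq:wandering} give $T_i^*T_j=0=T_iT_j^*$ for $i\neq j$.
So $\|\sum_jT_j\|\leq1$, which proves the estimate.
\end{proof}

We now combine the last two lemmas.
The elements $v_i$ provide a place for the matrix $X$ over the region where $|z|$ is small.
The function $\lambda$ switches the spliced tower off along the circle $|z|=\frac14$, and that circle will be covered by copies of $z$.

\begin{lemma}\label{lem:two}
Suppose that $\alpha$ is equivariantly $\JS$-stable.
Let $\psi\in\widehat{G}$, $n\geq1$ and $\chi=\psi^n$, and assume that $F_\psi$ and $F_\chi$ contain full normal elements.
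Then there are commuting normal elements $x_0,x_1\in F$ of norm at most $2$ such that $x_0\in F_\chi$,
\[
x_0^*x_0+x_1^*x_1\geq2^{-8},\quad\text{and}\quad\|\alpha_g(x_1)-\chi(g)x_1\|\leq|\psi(g)-1|\quad(g\in G).
\]
\end{lemma}

\begin{proof}
Take $q,y,X,H,Y$ from Lemma \ref{lem:splice}, and let $P=1\oplus0\in M_{1+q}$.
For this $q$, take $z,v_1,\dots,v_q$ from Lemma \ref{lem:large}.
By Lemma \ref{lem:copies}, we may assume that $y$ and the entries of $X$ lie in a separable, invariant, unital \cstar-subalgebra $C\subseteq F$ that commutes with $z,v_1,\dots,v_q$.
Let $U=\{\zeta\in\CC\mid|\zeta|<\frac12\}$, and write $\rho=|\zeta|$.

\smallskip
\emph{Step 1: matrices over $U$.}
Let $\pi\colon C(\DD,C)\to F$ be the $*$-homomorphism given by $f\otimes c\mapsto f(z)c$.
It is equivariant for the action $(g\cdot\xi)(\zeta)=\alpha_g(\xi(\chi(g)\zeta))$.
Put $v_0=\kappa(|z|)$.
Since $\kappa(1)=0$, we have $v_i^*v_j=\delta_{ij}v_0^2$ for $0\leq i,j\leq q$.
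Let $v_i=u_iv_0$ be the polar decompositions in $F^{**}$.
Then $u_i^*u_j=\delta_{ij}u_0$, and the support projection $u_0$ of $v_0$ acts as a unit on $\pi(C_0(U,C))$.
Hence
\[
\Psi(\xi)=\sum_{i,j=0}^qu_i\pi(\xi_{ij})u_j^*
\]
defines a $*$-homomorphism on $C_0(U,M_{1+q}(C))$.
On the dense set of elements of the form $\kappa(\rho)\xi\kappa(\rho)$, its value is $\sum_{i,j}v_i\pi(\xi_{ij})v_j^*$.
So $\Psi$ takes values in $F$ and is equivariant.
Note that $\Psi(fP)=f(z)$ for $f\in C_0(U)$.

The $u_i$ commute with $C$, and $|z|u_i=u_i$ for $i\geq1$.
Also, $\mu(1)=0$, $\beta(1)=1$, and $\beta(\rho)=0$ on $U$.
For $c\in C$ we therefore have
\begin{equation}\label{eq:module}
\begin{gathered}
c\,\Psi(\xi)=\Psi\big((c\otimes1_{1+q})\xi\big),\qquad\beta(|z|)\Psi(\xi)=\Psi\big((1-P)\xi\big),\\
z\mu(|z|)\Psi(\xi)=\Psi\big(\zeta\mu(\rho)P\xi\big),
\end{gathered}
\end{equation}
and the last formula also holds with $z^*$ and $\overline{\zeta}$ in place of $z$ and $\zeta$.

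\smallskip
\emph{Step 2: the two towers.}
The element $H$ is central in $B=\cstar(1,P,X,Y)$.
Let $B_0$ be the closed ideal of $B$ generated by $\beta(H)$.
As $H$ acts as a unit on $P$ and on $X-Y$, both lie in $B_0$.
Moreover $\kappa(H)B_0=0$.
Define functions on $U$ by
\begin{align*}
\xi_0(\zeta)&=\zeta\lambda(\rho)\beta(H),\\
\xi_1(\zeta)&=\begin{cases}
X\big(1-\lambda(\rho)\beta(H)\big)-Y&\text{if }\rho\leq\frac14,\\
Y\big(1-\lambda(\rho)\beta(H)\big)-Y&\text{if }\rho\geq\frac14.
\end{cases}
\end{align*}
The two formulas for $\xi_1$ agree at $\rho=\frac14$, because $\lambda(\frac14)=1$ and $(X-Y)(1-\beta(H))=0$.
Since $\lambda(\frac12)=0$, both $\xi_0$ and $\xi_1$ belong to $C_0(U,B_0)$.
Put
\[
a_0=z\big(\mu(|z|)+\beta(|z|)\kappa(|y|)\big),\qquad a_1=\beta(|z|)y,
\]
and
\[
x_0=a_0+\Psi(\xi_0),\qquad x_1=a_1+\Psi(\xi_1).
\]
The elements $a_0$, $a_1$ and $\Psi(\xi_0)$ lie in $F_\chi$.
The function $\xi_1$ is radial, $H$ is invariant, and $\alpha_g(Y)=\chi(g)Y$.
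Thus $x_0\in F_\chi$ and
\[
\|\alpha_g(x_1)-\chi(g)x_1\|\leq\|\alpha_g(X)-\chi(g)X\|\leq|\psi(g)-1|.
\]

Observe that $(1-P)(\kappa(|y|)\otimes1_{1+q})=\kappa(H)$.
For $\xi\in C_0(U,B_0)$, it follows from \eqref{eq:module} that $\beta(|z|)\kappa(|y|)\Psi(\xi)=0$, and so
\begin{equation}\label{eq:multipliers}
a_0\Psi(\xi)=\Psi\big(\zeta\mu(\rho)P\xi\big),\qquad a_1\Psi(\xi)=\Psi(Y\xi).
\end{equation}
The analogous formulas hold for $a_0^*$ and $a_1^*$.
Hence $J=\Psi(C_0(U,B_0))$ is an ideal in $E=\cstar(1,a_0,a_1,J)$.
It remains to verify, for each irreducible representation $\sigma$ of $E$, that $\sigma(x_0)$ and $\sigma(x_1)$ are commuting normal operators of norm at most $2$ with $\sigma(x_0^*x_0+x_1^*x_1)\geq2^{-8}$.

\smallskip
\emph{Step 3: the case $\sigma(J)=0$.}
Here $\sigma(x_i)=\sigma(a_i)$.
The elements $a_0$ and $a_1$ lie in the commutative algebra $\cstar(1,z,y)$ and have norm at most $2$.
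At each point of its spectrum, one of the following applies:
\begin{itemize}
\item $|z|\leq\frac38$, and then $\kappa(|z|)\geq\frac14$;
\item $\frac38\leq|z|\leq\frac34$, and then $\mu(|z|)\geq\frac14$, so $|a_0|\geq\frac1{16}$;
\item $|z|\geq\frac34$ and $|y|\leq\frac14$, and then $|a_0|\geq\frac3{16}$;
\item $|z|\geq\frac34$ and $|y|\geq\frac14$, and then $|a_1|\geq\frac18$.
\end{itemize}
So $a_0^*a_0+a_1^*a_1+\kappa(|z|)\geq2^{-8}$.
As $\kappa(|z|)=\Psi(\kappa(\rho)P)\in J$, this gives the lower bound.

\smallskip
\emph{Step 4: the case $\sigma(J)\neq0$.}
Now $\sigma\circ\Psi$ is an irreducible representation of $C_0(U,B_0)$.
It is thus evaluation at a point $\zeta\in U$, followed by an irreducible representation $\sigma_0$ of $B_0$.
Extend $\sigma_0$ to $B$ on the same Hilbert space.
The central element $H$ is sent to a scalar $h$, and $h>\frac12$ because $\sigma_0(\beta(H))\neq0$.
Put $s=\lambda(\rho)\beta(h)\in[0,1]$.
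By \eqref{eq:multipliers}, we have $\sigma(a_0)=\zeta\mu(\rho)\sigma_0(P)$ and $\sigma(a_1)=\sigma_0(Y)$.
Therefore
\[
\begin{array}{lll}
\sigma(x_0)=\zeta s,&\sigma(x_1)=(1-s)\sigma_0(X)&\quad\text{if }\rho\leq\frac14,\\[3pt]
\sigma(x_0)=\zeta\big(s+\mu(\rho)\sigma_0(P)\big),&\sigma(x_1)=(1-s)\sigma_0(Y)&\quad\text{if }\rho\geq\frac14.
\end{array}
\]
Since $X$ and $Y$ are normal and $PY=YP=0$, these are commuting normal contractions in both cases.

Their absolute values are the scalars $\rho s$ and $(1-s)h$ on the whole space if $\rho\leq\frac14$, and on the kernel of $\sigma_0(P)$ if $\rho\geq\frac14$.
If $s\leq\frac12$, then $(1-s)h\geq\frac14$.
If $s\geq\frac12$, then $4\rho\geq\lambda(\rho)\geq\frac12$, so $\rho s\geq\frac1{16}$.
Finally, suppose that $\rho\geq\frac14$ and $\sigma_0(P)\neq0$.
Then $h=1$, and on the range of $\sigma_0(P)$ we have $|\sigma(x_0)|=\rho(\lambda(\rho)+\mu(\rho))$.
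This is at least $\frac18$, since $\lambda+\mu\geq\frac12$ on $[\frac14,\frac12]$.
The lower bound thus holds in all cases.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $G$ has no non-trivial compact subgroup and that $\alpha$ is equivariantly $\JS$-stable.
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $N\geq1$ such that for every $\chi\in\widehat{G}$ one can find $x_1,\dots,x_N\in F_\chi$ with $\sum_ix_i^*x_i=1$.
\item Every eigenspace $F_\chi$ contains a full normal element.
\item $\dabc(\alpha)\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{lem:normal}.
Assume (ii) and fix $\chi\in\widehat{G}$.
Given a compact set $K\subseteq G$ and $\eps>0$, choose $\psi$ and $n$ as in \eqref{eq:roots}.
Lemma \ref{lem:two} provides commuting normal elements $x_0,x_1\in F$ of norm at most $2$, with $x_0^*x_0+x_1^*x_1\geq2^{-8}$ and $\sup_{g\in K}\|\alpha_g(x_i)-\chi(g)x_i\|<\eps$.
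Applying Lemma \ref{lem:test} to $x_0/2$ and $x_1/2$, we obtain such a pair inside $F_\chi$.
By Fuglede's theorem, this pair generates a commutative \cstar-algebra.
We may therefore normalise it by the invariant element $(x_0^*x_0+x_1^*x_1)^{-1/2}$, which proves (iii).
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $G$ has no non-trivial compact subgroup and that $A$ is $\JS$-stable.
If $\dab(\alpha)<\infty$, then $\dabc(\alpha)\leq1$.
\end{theorem}

\begin{proof}
The action is equivariantly $\JS$-stable by Proposition \ref{prop:stable}(i), and it satisfies condition (i) of Theorem \ref{thm:criterion} with $N=\dab(\alpha)+1$.
\end{proof}

\begin{cor}\label{cor:dim}
Let $A$ be $\JS$-stable and let $G=\RR^k\times\ZZ^l$.
If $\drok(\alpha)<\infty$, then
\[
\drokc(\alpha)\leq(k+l+1)(l+1)-1.
\]
In particular, the bound for $G=\RR^k$ is $k$, and every flow on $A$ satisfies $\drok(\alpha)=\drokc(\alpha)\in\{0,1,\infty\}$.
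\end{cor}

\begin{proof}
The inequality follows from Proposition \ref{prop:lattices} and Theorem \ref{thm:main}.
For the last statement, note that $\drok(\alpha)\leq\drokc(\alpha)$ and that the two numbers vanish simultaneously.
\end{proof}

\begin{rmk}
The value $1$ occurs.
Let $X=\prod_{p\in\mathbb{Q}}S^3$, with the flow $\phi_t$ that multiplies the $p$-th coordinate by $e^{ipt}$, and let $\alpha_t(a)=a\circ\phi_t$ on $A=C(X,\JS)$.
The coordinate functions and Lemma \ref{lem:test} show that $\drokc(\alpha)\leq1$.
Suppose that a unitary $u\in A$ satisfies $\|\alpha_t(u)-e^{it}u\|<\frac12$ for $0\leq t\leq1$.
The de la Harpe--Skandalis determinant \cite{HS84} is a continuous homomorphism from the unitary group of $\JS$ to $\RR/2\pi\ZZ$ that sends $e^{ih}$ to $\tau(h)$.
Since $X$ is simply connected and locally path-connected, the determinant of $u$ lifts to a continuous function $\ell\colon X\to\RR$.
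For $x\in X$, we can write $u(\phi_tx)=e^{it}e^{ih_t}u(x)$ with a continuous self-adjoint path satisfying $h_0=0$ and $\|h_t\|<1$.
Then $\ell(\phi_1x)-\ell(x)=1+\tau(h_1)>0$, which is impossible at a maximum of $\ell$.
So $\alpha$ does not have the Rokhlin property.
\end{rmk}

\section{Absorption and the Rokhlin property}

In this section we deduce Theorem \ref{thm:C}.
For its second part we need to pass from eigenvectors to unitary eigenvectors.
The argument below uses $K$-theory in $F^\alpha$, in the spirit of the work of Nakamura \cite{Nak00} and Kishimoto \cite{Kis04} on Kirchberg algebras.
Recall from \cite{Cun81} that in a unital \cstar-algebra with properly infinite unit, every $K_0$-class is represented by a projection, and that full, properly infinite projections with the same class are equivalent.

\begin{lemma}\label{lem:unitary}
Suppose that $G$ has no non-trivial compact subgroup and that $\alpha$ is equivariantly $\Oinf$-stable.
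Assume that every $F_\chi$ contains finitely many elements $x_i$ with $\sum_ix_i^*x_i=1$.
Then every $F_\chi$ contains a unitary.
\end{lemma}

\begin{proof}
Let $s_0,s_1,\dots\in F^\alpha$ be isometries with pairwise orthogonal ranges.
Every eigenspace $F_\chi$ contains an isometry $v_\chi=\sum_is_ix_i$.
The range projection of any isometry $v\in F_\chi$ dominates that of the invariant isometry $vv_{\overline{\chi}}$.
Consequently this projection, and every projection in $F^\alpha$ above it, is full and properly infinite in $F^\alpha$.

Fix $\chi$, a compact set $K\subseteq G$ and $\eps>0$, and choose $\psi$ and $n$ as in \eqref{eq:roots}.
For $0\leq j\leq n$, put $w_j=s_jv_{\psi^j}$ and $p_j=w_jw_j^*$.
Choose a projection $e\leq s_{n+1}s_{n+1}^*$ in $F^\alpha$ such that $p=p_1+\dots+p_{n-1}+e$ has class zero in $K_0(F^\alpha)$.
There are then $a,b\in F^\alpha$ with
\[
a^*a=p_0,\qquad aa^*=p_0+p,\qquad b^*b=p_n,\qquad bb^*=p_n+p.
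\]
The partial isometry $T=e+\sum_{j=0}^{n-1}w_{j+1}w_j^*$ satisfies $T^*T=p_0+p$, $TT^*=p_n+p$ and $\|\alpha_g(T)-T\|\leq|\psi(g)-1|$.
Hence $u=w_0^*a^*T^*bw_n$ is a unitary with $\sup_{g\in K}\|\alpha_g(u)-\chi(g)u\|<\eps$.
Lemma \ref{lem:test} completes the proof.
\end{proof}

\begin{theorem}\label{thm:absorption}
Suppose that $G$ has no non-trivial compact subgroup and that $\dab(\alpha)<\infty$.
This holds in particular if $G=\RR^k\times\ZZ^l$ and $\alpha$ has finite Rokhlin dimension.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cD$ is strongly self-absorbing and $A$ is $\cD$-stable, then $\alpha$ is equivariantly $\cD$-stable and $A\rtimes_\alpha G$ is $\cD$-stable.
\item If $A$ is $\Oinf$-stable, then $\dab(\alpha)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second sentence is Proposition \ref{prop:lattices}(i).

(i): Since $\cD$ is $\JS$-stable, so is $A$.
Theorem \ref{thm:main} gives $\dabc(\alpha)\leq1$, and Proposition \ref{prop:stable}(ii) shows that $\alpha$ is cocycle conjugate to $\alpha\otimes\id_\cD$.
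It follows that
\[
A\rtimes_\alpha G\cong(A\otimes\cD)\rtimes_{\alpha\otimes\id_\cD}G\cong(A\rtimes_\alpha G)\otimes\cD.
\]

(ii): Apply part (i) with $\cD=\Oinf$, and then Lemma \ref{lem:unitary}.
\end{proof}

Szab\'o proved that two Rokhlin flows on a separable, nuclear, $\Oinf$-stable \cstar-algebra are cocycle conjugate if they induce the same action on the prime ideal space \cite[Theorem B]{Sza21}.
Together with Theorem \ref{thm:absorption}(ii), this gives the following.

\begin{cor}\label{cor:classification}
A flow on a separable $\Oinf$-stable \cstar-algebra $A$ has finite Rokhlin dimension if and only if it has the Rokhlin property.
If $A$ is also nuclear, then two flows of finite Rokhlin dimension that induce the same action on the prime ideal space of $A$ are cocycle conjugate.
In particular, any two flows of finite Rokhlin dimension on a Kirchberg algebra are cocycle conjugate.
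\end{cor}

\begin{rmk}
Some restriction on compact subgroups is needed in Theorems \ref{thm:main} and \ref{thm:absorption}.
Let $\alpha$ be one of Izumi's outer actions of $\ZZ/2\ZZ$ on $\mathcal{O}_2$ whose crossed product has non-zero $K$-theory \cite{Izu04}.
It has Rokhlin dimension at most one \cite{BEMSW15}, so $\dab(\alpha)\leq1$ as in the proof of Proposition \ref{prop:lattices}(i).
Its crossed product is not $\mathcal{O}_2$-stable, and its Rokhlin dimension with commuting towers is infinite by \cite{GHS21}.
What fails in our proof is \eqref{eq:roots}: the non-trivial character of $\ZZ/2\ZZ$ has no roots close to the trivial one.
\end{rmk}

\end{document}
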